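\documentclass{amsart}

\newcommand{\BC}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Howe's curves with isomorphic Jacobians]
{Short proofs for Howe's families of curves with isomorphic Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Howe found three one-parameter families of pairs of curves whose
unpolarized Jacobians are isomorphic.  We give short proofs, which can be
checked by hand, of his theorems on the two families with split Jacobians.
Both theorems are recovered in full, including the exception in
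characteristic~$11$.  For the remaining family we prove directly that the
Jacobians are isomorphic and generically simple.  We show that its two
curves are distinct for every rational parameter, and for all but finitely
many parameters in each characteristic, but we do not recover Howe's exact
list of exceptions for that family.
\end{abstract}

\maketitle

\section{Introduction}
\label{S-intro}

A Jacobian stripped of its polarization need not determine the curve it
came from.  Howe~\cite{Howe} gave explicit families of examples over~$\BQ$,
and deduced that even the existence of real points on a curve cannot be
read from the Jacobian.  His proofs use the gluing formulas of Howe,
Lepr\'evost, and Poonen~\cite{HLP}, Bending's family of curves with real
multiplication~\cite{Bending}, and machine computations with Igusa
invariants.  Abdellatif~\cite{Abdellatif} has since reviewed the first
family and built others like it, again with gluing formulas and Igusa
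invariants.  We know of no other proofs.  The arguments below use none of
these three tools.

Throughout, $K$ is a field of characteristic different from~$2$, and a
curve given by equations means its smooth projective model.  The first
family, and our main concern, consists of the curves
$$C(t):\quad (t+1)y^2=(2x^2-t)\bigl(4t^2x^4+4(t^2+t+1)x^2+1\bigr).$$

\begin{theorem}[{\cite[Thm.~1]{Howe}}]
\label{T-one}
If $t\in K$ and $t(t^4-1)\ne0$, then $C(t)$ and $C(-t)$ have genus~$2$, and
$\Jac C(t)\cong\Jac C(-t)$ over~$K$.  If the curves themselves are
geometrically isomorphic, then $K$ has characteristic $11$ and $t^2$ is
$-3$ or~$-4$.
\end{theorem}

The second family is defined by Richelot duality.  Let $f=g_1g_2g_3$ be a
separable sextic, with $g_i=x^2-t_ix+n_i$.  Let $d$ be the determinant of
the matrix with rows $(1,t_i,n_i)$, and put
$h_i=g_{i+1}'g_{i+2}-g_{i+1}g_{i+2}'$, with indices modulo~$3$.  When
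$d\ne0$, the \emph{Richelot dual} of $y^2=f$ for this factorization is the
curve $y^2=h_1h_2h_3/d$.

Call $v\in K$ \emph{allowed} if none of
\begin{gather*}
v,\quad v-1,\quad v-4,\quad v^2-v+4,\quad v^2+v+2,\quad v^2+3v+4,\\
v^3-6v^2-7v-4,\quad v^3-4v^2+7v+4
\end{gather*}
is zero.  For such a $v$ choose $w$ with $w^2=v$, put
$$\rho_1=\frac{(w-2)(w+1)}{2w^2},\qquad
  \rho_3=\frac{-2(w+2)}{(w-2)(w+1)},\qquad
  \rho_4=\frac{(w+2)(w-1)}{w(w+1)},$$
and obtain $\rho_2,\rho_6,\rho_5$, in that order, by changing $w$ to~$-w$.
Let $D$ be the curve $y^2=\prod(x-\rho_i)$ over~$K$.  A partition of the
six indices into pairs gives a factorization of this sextic.

\begin{theorem}
\label{T-two}
Let $v\in K$ be allowed.
\begin{itemize}
\item[(a)] The $\rho_i$ are distinct.  The Richelot duals $C$ and $C'$ of
$D$ for the partitions $\{15,24,36\}$ and $\{13,26,45\}$ exist over $K$,
and $\Jac C\cong\Jac C'$ over $K(\sqrt{v(v-4)}\,)$.
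\item[(b)] If $K$ has characteristic $0$ and $v$ is transcendental, these
Jacobians are absolutely simple.
\item[(c)] In each characteristic, $C$ and $C'$ are geometrically
non-isomorphic for all $v$ outside a finite set of elements algebraic over
the prime field.  In characteristic $0$ this set contains no rational
number.
\end{itemize}
\end{theorem}

Parts (a) and (b) are as in~\cite[Thm.~2]{Howe}, but \emph{part \textup{(c)}
is weaker than Howe's statement}.  He asserts that the finite set is empty
outside characteristics $3$, $19$, $89$, and~$1033$, and he lists the
exceptions there.  That assertion rests on a computation with Igusa
invariants whose details he omits.  We neither prove it nor use it.

For the third family, let $H(t)$ be the curve in $\BP^3$ given by
\begin{align*}
X^2&=2tY^2+(t+1)Z^2,\\
W^2Z^2&=\frac{Z^4}{t}-\frac{(t^2+1)(X^4+4tY^4)}{t(t+1)(t^2+t+1)},
\end{align*}
and let $Q(t)$ be the plane curve
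\begin{multline*}
X^4+4t^2Y^4+(t+1)^2Z^4+4(2t^2+t+2)X^2Y^2\\
-2(2t^2+t+1)X^2Z^2+4(t^2+t+2)Y^2Z^2=0.
\end{multline*}

\begin{theorem}[{\cite[Thm.~3]{Howe}}]
\label{T-three}
If $t\in K$ and $t(t+1)(t^2+1)(t^2+t+1)\ne0$, then $H(t)$ is hyperelliptic
of genus~$3$, the quartic $Q(t)$ is smooth, and
$\Jac H(t)\cong\Jac Q(t)$ over~$K$.
\end{theorem}

We keep Howe's basic idea, which is to write both Jacobians as quotients of
one abelian variety and to move one kernel to the other by an automorphism.
The automorphisms we use are also his.  The savings come from elsewhere.
In Theorems~\ref{T-one} and~\ref{T-three} we start from the curves and read
off their elliptic quotients.  Only two kernels are then possible, and we
never have to decide which one occurs.  To separate $C(t)$ from $C(-t)$,
Howe computes resultants whose greatest common divisor is
$2^{980}3^{48}11^8$ and then treats characteristics $3$ and $11$ separately.
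We look instead at two involutions acting on six points, and arrive in all
characteristics at once at the equations $T^2=6$ and $3T^2+4=0$, where
$T=t+1/t$.  In Theorem~\ref{T-two}, two short identities give the real
multiplication, and two degenerate fibres take the place of point counting.

Section~\ref{S-glue} contains two lemmas on gluing elliptic curves, and
Section~\ref{S-one} proves Theorem~\ref{T-one}.  Section~\ref{S-RM} gives a
criterion for real multiplication, which Section~\ref{S-two} applies to
Theorem~\ref{T-two}.  Section~\ref{S-three} proves Theorem~\ref{T-three}.
The proofs of Theorems~\ref{T-one} and~\ref{T-three} are independent of
Sections~\ref{S-RM} and~\ref{S-two}.

\section{Gluing isogenous elliptic curves}
\label{S-glue}

Write $E(a,b)$ for the elliptic curve $V^2=U(U^2+aU+b)$.  There is a
$2$-isogeny
\begin{equation}
\label{E-psi}
\psi\colon E(a,b)\longrightarrow E(-2a,\,a^2-4b)
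\end{equation}
that kills $(0,0)$ and sends the other two points of order $2$ to $(0,0)$;
see \cite[Example~III.4.5]{Silverman}.

Let $g$ be $2$ or $3$, let $E_1,\dots,E_g$ be curves of this form over~$K$,
and let $Q_i$ be the point $(0,0)$ of~$E_i$.  View each $E_i$ as a subgroup
of $A=E_1\times\dots\times E_g$.  Call a subgroup of $A[2]$
\emph{admissible} if it is generated by the points $Q_i+Q_j$ together with
one point $P_1+\dots+P_g$, where $P_i\in E_i[2]\setminus\{0,Q_i\}$.  An
admissible subgroup has order~$2^g$.

\begin{lemma}
\label{L-shear}
Suppose two of the $E_i$ are related as in~\eqref{E-psi}.  If $A\to B$ and
$A\to B'$ are separable $K$-isogenies with admissible kernels, then
$B\cong B'$ over~$K$.
\end{lemma}

\begin{proof}
Each $P_i$ is determined up to adding $Q_i$, and an even number of such
changes does not alter the subgroup.  So there are just two admissible
subgroups.  Say $\psi$ maps $E_1$ to~$E_2$.  The $K$-automorphism of $A$
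that adds $\psi$ of the first coordinate to the second fixes every $Q_i$
and adds $Q_2$ to $P_1+\dots+P_g$.  It therefore interchanges the two
subgroups.
\end{proof}

\begin{lemma}
\label{L-degree}
Let $F$ be a curve of genus $g$ with a Klein four-group $\Sigma$ of
automorphisms such that $F/\Sigma$ has genus~$0$.  Suppose the quotients
$\pi_i\colon F\to F_i$ by $g$ distinct involutions in $\Sigma$ have
genus~$1$.  Then $\sum\pi_i^*\colon\prod\Jac F_i\to\Jac F$ is an isogeny of
degree~$2^g$.
\end{lemma}

\begin{proof}
We have $\pi_{i*}\pi_i^*=2$.  For $i\ne j$ the map $\pi_{i*}\pi_j^*$
factors through $\Jac(F/\Sigma)=0$.  So $\sum\pi_i^*$ followed by its dual
is multiplication by~$2$, which has degree~$2^{2g}$.
\end{proof}

\section{Proof of Theorem~\ref{T-one}}
\label{S-one}

We begin with the Jacobians.  Put $n=t^2+1$, and define $\xi$ and $\zeta$ by
$$2x^2=t+(t+1)\xi,\qquad y=(t+1)\zeta.$$
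Substituting for $2x^2$ gives the identities
\begin{align*}
4t^2x^4+4(t^2+t+1)x^2+1&=(t+1)^2(t^2\xi^2+2n\xi+n),\\
\xi^2-4n\xi x^2+4nx^4&=t^2(t^2\xi^2+2n\xi+n).
\end{align*}
By the first, the equation of $C(t)$ becomes
$\zeta^2=\xi(t^2\xi^2+2n\xi+n)$.  This cubic in $\xi$ is separable, because
its quadratic factor has discriminant $4n$ and constant term~$n$.  The
sextic in $x$ does not vanish at $0$, so it is separable too, and $C(t)$
has genus~$2$.  The identities also show that
\begin{align*}
\pi_1&=(t^2\xi,\ t^2\zeta)&&\text{maps $C(t)$ to }E_1=E(2n,nt^2),\\
\pi_2&=(\xi/x^2,\ t\zeta/x^3)&&\text{maps $C(t)$ to }E_2=E(-4n,4n).
\end{align*}
These are the quotients by $(x,y)\mapsto(-x,y)$ and $(x,y)\mapsto(-x,-y)$.
The curves $E_1$ and $E_2$ are related as in~\eqref{E-psi}, and they depend
only on~$t^2$.

The Weierstrass points of $C(t)$ form three pairs $(\pm x_i,0)$, for
$i=0,1,2$, where we take $2x_0^2=t$.  The $i$th pair is the fibre of
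$\pi_1$ over a point $e_i$ of order~$2$, and it is also the fibre of $\pi_2$
over a point $e_i'$ of order~$2$.  Here $e_0=Q_1$ and $e_0'=Q_2$.  Thus
$\pi_1^*(e_i-e_j)=\pi_2^*(e_i'-e_j')$ for all $i$ and~$j$, and the kernel
of $\pi_1^*+\pi_2^*$ contains the admissible subgroup
$\{0\}\cup\{(e_i,e_i')\}$.  By Lemma~\ref{L-degree} this is the whole
kernel.  The same holds for~$-t$, so Lemma~\ref{L-shear} gives
$\Jac C(t)\cong\Jac C(-t)$ over~$K$.

To compare the curves, pass to an algebraic closure and put $T=t+1/t$.  The
hypothesis on $t$ says that $T\ne0,\pm2$.  Setting $z^2=2tx^2$, we see that
$C(t)$ is the double cover of the $z$-line branched at the set $S_T$ of
roots of
$$(z^2-t^2)\bigl(z^4+2(T+1)z^2+1\bigr).$$
So $S_T$ consists of the square roots of three numbers $a=t^2$, $b$, and
$c$, with
$$a+1/a=T^2-2,\qquad b+c=-2(T+1),\qquad bc=1.$$

Suppose $C(t)\cong C(-t)$, so that some M\"obius transformation $\phi$ takes
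$S_T$ to~$S_{-T}$.  Let $\sigma(z)=-z$ and $\tau=\phi^{-1}\sigma\phi$.
Both $\sigma$ and $\tau$ act on $S_T$ as involutions without fixed points.
Joining each point to its two images therefore splits $S_T$ into
alternating cycles, of lengths $(2,4)$, $(2,2,2)$, or~$(6)$.  Recall that a
M\"obius transformation is determined by its action on~$S_T$, and note that
one commuting with $\sigma$ has the form $z\mapsto kz^{\pm1}$.

\emph{Case 1: the lengths are $(2,4)$.}  Then $\tau$ commutes with $\sigma$
and differs from it, so $\tau(z)=k/z$.  The map $u\mapsto k^2/u$ fixes one
of $a,b,c$ and swaps the other two, so the square of one of them is the
product of the others.  Since $a^2=t^4\ne1=bc$, we may assume $b^2=ac$,
that is, $a=b^3$.  Then $a+1/a=(b+c)^3-3(b+c)$, which rearranges to
$$T(T+2)(8T+9)=0.$$
Hence $8T+9=0$.  The involutions $\sigma$ and $\phi\sigma\phi^{-1}$ of
$S_{-T}$ have the same cycle lengths, so also $-8T+9=0$.  This contradicts
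$T\ne0$.

\emph{Case 2: the lengths are $(2,2,2)$ or $(6)$.}  Then $\sigma\tau$ has
order $1$ or~$3$, so $\sigma$ and $\tau$ are conjugate in the group they
generate.  After composing $\phi$ with an element of this group, we may
assume that $\phi$ commutes with~$\sigma$.  The triples $\{a,b,c\}$ for $T$
and for $-T$ then differ by a scaling and possibly an inversion.  Neither
operation changes
\begin{align*}
\Phi&=\frac{(a+b)(a+c)(b+c)}{abc}
     =(b+c)\Bigl(a+\frac1a+b+c\Bigr)=-2(T^3-T^2-6T-4),\\
\Delta&=\frac{(a-b)^2(a-c)^2(b-c)^2}{(abc)^2}
     =(b-c)^2\Bigl(a+\frac1a-b-c\Bigr)^2=4T^3(T+2)^3.
\end{align*}
So the odd parts of these polynomials, $-2T(T^2-6)$ and $8T^3(3T^2+4)$,
both vanish.  It follows that $T^2=6$ and $22=0$.  Thus $K$ has
characteristic~$11$, and $0=t^4-4t^2+1=(t^2+3)(t^2+4)$.
\qed

\begin{rem}
The exceptions do occur.  Scale the triple so that $abc=1$, and let
$s_1,s_2$ be its other elementary symmetric functions.  Then
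$\Phi=s_1s_2-1$ and $\Delta=s_1^2s_2^2+18s_1s_2-27-4(s_1^3+s_2^3)$.  So
$\Phi$ and $\Delta$ determine $s_1s_2$ and $\{s_1^3,s_2^3\}$, and hence
determine the triple up to scaling and inversion.  In essence they are the
dihedral invariants of Shaska and V\"olklein~\cite{SV}, who also determine
the conjugacy classes of elliptic involutions on curves of genus~$2$.
\end{rem}

\section{Richelot duals and real multiplication}
\label{S-RM}

Let $f=g_1g_2g_3\in K[x]$ be as in the introduction, and let $J$ be the
Jacobian of $y^2=f$.  Write $[ij]\in J[2]$ for the difference of the $i$th
and $j$th Weierstrass points.  The classes of the three pairs in any
partition sum to zero, so together with $0$ they form a group.  Let $N$ be
the group obtained from the roots of the~$g_i$.  We use the following
classical facts; see \cite[\S3]{BM}, \cite[Ch.~9]{CF},
\cite[\S3]{Bending}, and \cite[\S4]{BD}.
\begin{itemize}
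\item[(R1)] If $d\ne0$, the dual $u^2=h_1(z)h_2(z)h_3(z)/d$ has genus~$2$,
and the correspondence
\begin{equation}
\label{E-corr}
g_1(x)h_1(z)+g_2(x)h_2(z)=0,\qquad yu=g_1(x)h_1(z)(x-z)
\end{equation}
induces an isogeny $\varphi$ from $J$ to its Jacobian, with kernel~$N$.
The transposed correspondence induces the dual isogeny $\varphi^\dagger$,
and $\varphi^\dagger\varphi=2$.
\item[(R2)] Over $\BC$, the isogeny $\varphi$ pulls $dz/u$ and $z\,dz/u$
back to $dx/y$ and $x\,dx/y$.
\item[(R3)] If $d=0$, then $J/N$, with its induced principal polarization,
is geometrically a product of polarized elliptic curves.
\end{itemize}
Interchanging $g_1$ and $g_2$ replaces $(h_1,h_2,h_3,d)$ by
$(-h_2,-h_1,-h_3,-d)$, and so preserves both the dual and the
correspondence.  We assume from now on that $\{g_1,g_2\}$ is Galois stable.
The dual and $\varphi$ are then defined over~$K$.

The substitution $x\mapsto c/x$ in the next proof comes from
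Bending~\cite[Thm.~4.1]{Bending}.

\begin{proposition}
\label{P-RM}
Suppose $d\ne0$, and suppose there is a $c\in K^*$ with
\begin{equation}
\label{E-RM}
c\,t_it_j-2n_in_j-2c^2=0\qquad\text{for all }i\ne j.
\end{equation}
Then over $K(\sqrt{2c}\,)$ there is an endomorphism $\eta$ of $J$ with
kernel $N$ such that $\eta^\dagger=\eta$ and $\eta^2=2$.
\end{proposition}

\begin{proof}
The discriminant is a nondegenerate quadratic form on the space of
quadratic polynomials, and $h_i$ spans the orthogonal complement of the two
$g_j$ with $j\ne i$.  Put $g_i^*(z)=z^2g_i(c/z)=n_iz^2-ct_iz+c^2$.  The
left side of~\eqref{E-RM} is the inner product of $g_i^*$ and~$g_j$, so
$h_i=\nu_ig_i^*$ for some constants~$\nu_i$.  In the basis $1,z,z^2$, the
triples $(g_i)$, $(h_i)$, and $(g_i^*)$ have determinants $d$, $-2d^2$, and
$-c^3d$.  Hence $\nu_1\nu_2\nu_3=2d/c^3$, and the dual curve is
$u^2=(2/c^3)z^6f(c/z)$.

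With $r=\sqrt{2c}$, the substitution $x'=c/z$, $y'=c^2u/(rz^3)$ identifies
this curve with $y'^2=f(x')$.  So $\varphi$ becomes an endomorphism $\eta$
of $J$ over $K(r)$, and~\eqref{E-corr} becomes
$$\nu_1g_1(x)g_1(x')+\nu_2g_2(x)g_2(x')=0,\qquad
  r\,yy'=c\,\nu_1g_1(x)g_1(x')(xx'-c).$$
These equations are symmetric in $(x,y)$ and $(x',y')$.  Therefore
$\eta^\dagger=\eta$, and $\eta^2=\eta^\dagger\eta=2$.
\end{proof}

\section{Proof of Theorem~\ref{T-two}}
\label{S-two}

Write $\rho_{ij}=\rho_i-\rho_j$, and let a bar denote the substitution
$w\mapsto-w$, which permutes the indices by $(12)(36)(45)$.  Put
$$\kappa=w^3+2w^2-w+2,\quad \mu=w^2+w+2,\quad \ell=v^2-v+4,\quad
  m=v^2+3v+4,$$
so that $\mu\bar\mu=m$ and $\kappa\bar\kappa=-(v^3-6v^2-7v-4)$.  Up to sign
and conjugation, the fifteen differences of the $\rho_i$ are these nine:
\begin{align*}
\rho_{12}&=-\frac1w,&
\rho_{36}&=\frac{-4w^3}{(v-1)(v-4)},\\
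\rho_{45}&=\frac{4}{w(v-1)},&
\rho_{13}&=\frac{\mu^2}{2v(w-2)(w+1)},\\
\rho_{14}&=\frac{-\kappa}{2v(w+1)},&
\rho_{15}&=\frac{-(w-2)(w+1)^2}{2v(w-1)},\\
\rho_{23}&=\frac{(w+2)\kappa}{2v(w-2)(w+1)},&
\rho_{35}&=\frac{-\ell}{w(w-2)(v-1)},\\
\rho_{56}&=\frac{(w-2)\mu}{w(w-1)(w+2)}.
\end{align*}
In particular, the $\rho_i$ are distinct.  Let $J=\Jac D$, and let $G$,
$G'$, and $N$ be the subgroups of $J[2]$ given by the partitions
$\{15,24,36\}$, $\{13,26,45\}$, and $\{34,56,12\}$.  Conjugation swaps the
first two pairs of each partition, so Section~\ref{S-RM} applies to all
three.

\begin{proof}[Proof of part \textup{(a)}]
The determinant attached to three pairs of roots $\{\alpha,\alpha'\}$,
$\{\beta,\beta'\}$, $\{\gamma,\gamma'\}$ expands as
$$(\alpha-\beta')(\beta-\gamma')(\gamma-\alpha')
 +(\alpha'-\beta)(\beta'-\gamma)(\gamma'-\alpha).$$
Take $(\alpha,\beta,\gamma)=(\rho_1,\rho_4,\rho_6)$.  The table gives
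\begin{gather*}
p=\rho_{15}\rho_{42}\rho_{63}=-\frac1w,\qquad
p'=\rho_{13}\rho_{45}\rho_{62}=\frac{-m^2}{w^5(v-1)^2(v-4)},\\
p''=\rho_{12}\rho_{43}\rho_{65}=\frac{m}{w^3(v-1)}.
\end{gather*}
Up to sign, the determinants for $G$, $G'$, and $N$ are therefore
\begin{gather*}
d=p''-p'=\frac{m\,(v^3-4v^2+7v+4)}{w^5(v-1)^2(v-4)},\qquad
d'=p''-p=\frac{2(v^2+v+2)}{w^3(v-1)},\\
d''=p-p'=\frac{\kappa\bar\kappa\,\ell}{w^5(v-1)^2(v-4)}.
\end{gather*}
All three are nonzero.  So $C$ and $C'$ exist over $K$, and their Jacobians
are $J/G$ and~$J/G'$.

Next we check~\eqref{E-RM} for the partition $\{34,56,12\}$, with
$c=(v-4)/(2v)$.  Here
\begin{align*}
t_1=\bar t_2&=\frac{(w+2)(w^2-5w+2)}{w(w+1)(w-2)},&
t_3&=\frac{v-2}{v},\\
n_1=\bar n_2&=\frac{-2(w+2)^2(w-1)}{w(w+1)^2(w-2)},&
n_3&=\frac{c\,(v-1)}{2v},
\end{align*}
so that
$$t_1t_2=\frac{v^2-21v+4}{v(v-1)}\qquad\text{and}\qquad
  n_1n_2=\frac{-8c}{v-1}.$$
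After common factors are removed, the conditions for $(i,j)=(1,2)$ and
$(1,3)$ are the identities
\begin{align*}
(v^2-21v+4)+16v&=(v-1)(v-4),\\
(w^2-2)(w^2-5w+2)+2(w+2)(w-1)^2&=w(w+1)(w-2)^2.
\end{align*}
The condition for $(2,3)$ is the conjugate of the second.
Proposition~\ref{P-RM} now gives an endomorphism $\eta$ of $J$ over
$K(\sqrt{2c}\,)=K(\sqrt{v(v-4)}\,)$.

Following Bending~\cite[\S4]{Bending}, we find the action of $\eta$ on
$J[2]$ from the Weil pairing.  If $P$ is a nonzero point of $G$, then
$\eta P$ is a nonzero point of $N=\ker\eta$.  Since $\eta^\dagger=\eta$, the
pairing $e(x,\eta y)$ on the $2$-adic Tate module is skew-symmetric, hence
alternating.  So $P$ is orthogonal to~$\eta P$.  Distinct classes $[ij]$ and
$[kl]$ are orthogonal only when the two pairs are disjoint.  Thus $\eta$
sends $[15],[24],[36]$ to $[34],[56],[12]$, and $1+\eta$ sends them to
$[26],[13],[45]$.  As $1+\eta$ is an automorphism, with inverse $\eta-1$,
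it induces an isomorphism $J/G\to J/G'$.
\end{proof}

\begin{proof}[Proof of part \textup{(b)}]
We use the familiar method of comparing degenerations; see~\cite{MNP} for
another instance.  It suffices to show that $J$ is simple over an algebraic
closure of $\BC(w)$.  Suppose it contains an elliptic curve~$E$.  No
elliptic curve in characteristic $0$ has an endomorphism with square~$2$,
so $\eta E\ne E$.  Regard $J$, $E$, and $\eta$ as families over a finite
cover of the $w$-line.  On a general fibre we have
$$H_1(J,\BQ)=L\oplus\eta L,\qquad L=H_1(E,\BQ),$$
and the monodromy preserves $L$ and commutes with~$\eta$.  The form
$\langle a,\eta b\rangle$ on the plane $L$ is alternating, so it equals
$r\langle a,b\rangle$ for some $r\in\BQ$.

Let $M\ne1$ be a unipotent local monodromy.  On $L$ we have
$\langle a,(M-1)b\rangle=k\lambda(a)\lambda(b)$ for some $k\in\BQ^*$ and
some nonzero linear form~$\lambda$.  For $x=a+\eta b$ it follows that
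$$\langle x,(M-1)x\rangle
 =k\bigl(\lambda(a)^2+2r\lambda(a)\lambda(b)+2\lambda(b)^2\bigr).$$
The nondegenerate part of this quadratic form has determinant $2-r^2$
modulo squares, whichever $M$ we take.

On the other hand, suppose that exactly two disjoint pairs of branch points
collide at some value of $w$, to orders $i$ and~$j$.  The special fibre is
irreducible with two nodes, so the vanishing cycles $\delta_1,\delta_2$ are
independent.  By the Picard--Lefschetz formula, the form above is a nonzero
multiple of $i\langle x,\delta_1\rangle^2+j\langle x,\delta_2\rangle^2$,
and its determinant is $ij$ modulo squares.  At a root of $\ell$ the
vanishing differences are $\rho_{35}$ and $\rho_{46}$, and $ij=1$.  At a
root of $\mu$ they are $\rho_{13}$ and $\rho_{56}$, and $ij=2$.  This is a
contradiction, because $2$ is not a rational square.
\end{proof}

\begin{proof}[Proof of part \textup{(c)}]
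Work over the algebraic closure of the prime field.  On the open part of
the $w$-line where the $\rho_i$ are finite and distinct, $J/G$ and $J/G'$
define two morphisms to the moduli space of principally polarized abelian
surfaces.  If these differ at one point, they agree at only finitely many.
Now $v^2+v+2\ne(v-4)^2$ in every characteristic, so $v^2+v+2$ has a root
$v_0\ne4$.  Modulo $v^2+v+2$, the polynomials $\ell$, $m$,
$v^3-6v^2-7v-4$, and $v^3-4v^2+7v+4$ reduce to $-2(v-1)$, $2(v+1)$,
$-2(v-5)$, and $2(5v+7)$.  The resultants of $v^2+v+2$ with these, and with
$v$, are powers of~$2$.  So at $v_0$ the $\rho_i$ are distinct, $d\ne0$,
and $d'=0$.  By (R1) and (R3), one of the two surfaces is a Jacobian there
and the other is a product.  This proves the first claim.

For a complex curve $y^2=F(x)$ of genus $2$, let $\vol F$ be the volume of
its Jacobian with respect to the basis $dx/y$, $x\,dx/y$.  A change of
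variables shows that $|\disc F|(\vol F)^5$ depends only on the curve, where
$F$ is viewed as a binary sextic.  By (R2), the volumes for $C$ and $C'$
are both one quarter of the volume for~$D$.  So if $C\cong C'$, their
discriminants have the same absolute value.  From
$\disc h_3=4\Res(g_1,g_2)$ and $\Res(h_1,h_2)=d^2\disc g_3$, and the cyclic
permutations of these formulas, we find that the discriminant for $C$ is
$\pm64\,d^2p^3\prod_{i<j}\rho_{ij}$.  The same holds for $C'$ with $d'$
and~$p'$.  For rational $v$ we conclude that
$$v^4(v-1)^4(v-4)(v^3-4v^2+7v+4)^2=\pm4(v^2+3v+4)^4(v^2+v+2)^2.$$
This equation is monic, so $v$ is an integer.  Reducing modulo $v$ and
modulo $v-1$ shows that $v$ divides $2^{12}$ and $v-1$ divides~$2^{18}$.
Hence $v$ is $2$ or~$-1$.  But the equation also forces $|v-4|$ to be a
square, which is false for both values.
\end{proof}

\section{Proof of Theorem~\ref{T-three}}
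\label{S-three}

We need the Jacobian of a biquadratic curve.  The formula is classical, and
we include a proof in order to keep track of the $2$-torsion.

\begin{lemma}
\label{L-quartic}
If $a,b,c\in K$ and $ac(b^2-4ac)\ne0$, then the Jacobian of
$w^2=ax^4+bx^2+c$ is isomorphic over $K$ to $E(-2b,b^2-4ac)$.  The two
points over $x=0$ differ by $(0,0)$, as do the two points over $x=\infty$.
A point over $0$ and a point over $\infty$ differ by another point of
order~$2$.
\end{lemma}

\begin{proof}
Put $e=b^2-4ac$.  The functions $U=2\sqrt a\,w+2ax^2+b$ and
$V=2\sqrt a\,xU$ give an isomorphism from the curve to $E(-2b,e)$.  Changing
the sign of $\sqrt a$ replaces $(U,V)$ by $(e/U,-eV/U^2)$, which is
translation by $(0,0)$.  So the induced map of Jacobians is defined
over~$K$.  The points over $\infty$ go to the origin and to $(0,0)$, and the
points over $0$ go to $(b\pm2\sqrt{ac},0)$.
\end{proof}

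Put $n=t^2+1$ and $s=t^2+t+1$.  Let $F$ be either $Q(t)$ or $H(t)$, and set
$\varepsilon=1$ or $\varepsilon=-1$ accordingly.  In terms of
$$x=X^2,\qquad y=2Y^2,\qquad z=Z^2,$$
and of $\omega=WZ$ in the case of $H(t)$, the equations of $F$ define a
conic~$\Gamma$.  We claim that $\Gamma$ can be written in each of the forms
\begin{equation}
\label{E-conic}
\begin{aligned}
w_1^2&=s(\varepsilon ny^2-2nyz+\varepsilon t^2z^2),\\
w_2^2&=s(\varepsilon nx^2+2nxz+\varepsilon z^2),\\
w_3^2&=s(\varepsilon t^2x^2-2sxy+\varepsilon y^2),
\end{aligned}
\end{equation}
where in each line the three variables are coordinates on the plane
of~$\Gamma$.  For $Q(t)$, complete the square in $x$, $y$, or $z$, taking
$w_1,w_2,w_3$ to be one quarter of the three partial derivatives of the
quadratic form.  For $H(t)$, eliminate $x$, $y$, or $z$ by means of
$x=ty+(t+1)z$, taking $(w_1,w_2,w_3)=(s\omega,\,st\omega,\,s(t+1)\omega)$.

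The three binary forms in parentheses have nonzero outer coefficients, and
their discriminants are $4n$, $4nt^2$, and $4n(t+1)^2$.  So $\Gamma$ is
smooth, and the zeros of $x$, $y$, and $z$ on it are six distinct points,
say $p_1,p_1'$, $p_2,p_2'$, and $p_3,p_3'$.  The curve $F$ is obtained from
$\Gamma$ by adjoining square roots of $x/z$ and $y/(2z)$.  It is thus a
geometrically irreducible Klein four cover of $\Gamma$ with six branch
points, and it has genus~$3$.  Therefore the quartic $Q(t)$ is smooth, and
$H(t)$, which is a double cover of the conic $X^2=2tY^2+(t+1)Z^2$, is
hyperelliptic.

Let $\pi_i\colon F\to F_i$, for $i=1,2,3$, be the quotients by the changes
of sign of $X/Z$, of $Y/Z$, and of both.  Substituting
$(X^2,2Y^2,Z^2)$ for $(x,y,z)$ in the $i$th line of~\eqref{E-conic} gives a
biquadratic equation for~$F_i$.  By Lemma~\ref{L-quartic}, the Jacobians of
the $F_i$ are
\begin{gather*}
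E_1=E(8ns,\,16ns^2),\qquad E_2=E(-4ns,\,4nt^2s^2),\\
E_3=E(8s^2,\,16n(t+1)^2s^2).
\end{gather*}
They do not depend on $\varepsilon$, and \eqref{E-psi} maps $E_2$ to~$E_1$.

It remains to see that $\sum\pi_i^*$ has admissible kernel.  For $k\ne i$
the double cover $F_i\to\Gamma$ is branched at $p_k$ and $p_k'$, and we use
the same names for the points above them.  The divisor $\pi_i^*p_k$ is half
the fibre of $F\to\Gamma$ over $p_k$, so it does not depend on~$i$; the
same is true for~$p_k'$.  Lemma~\ref{L-quartic} shows that
$Q_i=[p_k-p_k']$, so $\pi_i^*Q_i=\pi_j^*Q_j$ whenever
$\{i,j,k\}=\{1,2,3\}$.  It also shows that
$$P_1=[p_2-p_3],\qquad P_2=[p_3-p_1],\qquad P_3=[p_1-p_2]$$
satisfy $P_i\in E_i[2]\setminus\{0,Q_i\}$, and visibly
$\sum\pi_i^*P_i=0$.  So the kernel contains an admissible subgroup, and by
Lemma~\ref{L-degree} it equals that subgroup.  Lemma~\ref{L-shear} now
gives $\Jac H(t)\cong\Jac Q(t)$ over~$K$.
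\qed

\begin{rem}
This description of the kernel appears in~\cite[\S4]{HLP}, where the two
admissible subgroups are matched with explicit curves.  We have not needed
that matching.
\end{rem}

\end{document}
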